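\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\wml}{w_{M,\log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[$L^p$-tauberian theorems by averaging]{A short proof of the $L^p$-tauberian theorem with rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 40E05; Secondary 44A10, 47D06}
\keywords{Tauberian theorem, Laplace transform, $L^p$-rates of decay.}

\begin{abstract}
We give a short proof of the quantified $L^p$-version of the Ingham--Karamata theorem due to Batty, Borichev and Tomilov. The proof combines Cauchy's inequality in a disc with an average against an explicit positive kernel. It needs no deformation of contours and no Carleson measures, and it is the same for all $p\in[1,\infty]$. We also correct the form of the accompanying norm estimate.
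\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Ingham \cite{In} and Karamata \cite{Ka} deduces the convergence of an integral from the regularity of a Laplace transform on the imaginary axis. It gives a quick route to the prime number theorem, and it underlies much of the stability theory of operator semigroups; see \cite[Chapter III]{Ko} for its history. For functions with values in a complex Banach space $X$, it may be stated in this way.

\begin{theorem}\label{IK}
If $f\in L^\infty(\R_+,X)$ and the Laplace transform $\widehat f$ continues analytically across $i\R$, then the remainder
\begin{equation}\label{defg}
g(t):=\widehat f(0)-\int_0^t f(s)\,ds
\end{equation}
tends to $0$ as $t\to\infty$.
\end{theorem}

To obtain a rate of decay one has to know how far $\widehat f$ continues and how fast it grows. Let $M:\R_+\to[2,\infty)$ be continuous and increasing (not necessarily strictly), and put
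\begin{gather*}
\Omega_M=\{z\in\C:\Re z>-1/M(|\Im z|)\},\\
Q(s)=(1+s)(1+M(s)),\qquad M_{\log}(s)=M(s)\log Q(s).
\end{gather*}
Let $\wml(t)=M_{\log}^{-1}(t)$ for $t\ge M_{\log}(1)$, and $\wml(t)=1$ for smaller $t\ge0$. This weight is continuous and increases to infinity. Batty and Duyckaerts \cite{BD} showed that, if $f$ is bounded and $\|\widehat f(z)\|\le M(|\Im z|)$ in $\Omega_M$, then $\wml(kt)g(t)$ is bounded for suitable $k>0$. Motivated by the decay of local energy of waves, Batty, Borichev and Tomilov \cite[Theorems 1.6 and 4.1]{BBT} extended this to $L^p$-spaces. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and $f\in L^p(\R_+,X)$. Suppose that $\widehat f$ continues analytically to $\Omega_M$ and that, for some $K,\alpha,\beta\ge0$,
\begin{equation}\label{hyp}
\|\widehat f(z)\|\le K(1+|\Im z|)^\alpha M(|\Im z|)^\beta,\qquad z\in\Omega_M.
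\end{equation}
Define $g$ by \eqref{defg}, and let $w(t)=\wml(kt)$ with $k=(2\max(\alpha,\beta)+16)^{-1}$. Then $g\in C_0(\R_+,X)$, $wg\in L^p(\R_+,X)$, and
\begin{equation}\label{est}
\|wg\|_p\le C_0\|f\|_p+C_1K,
\end{equation}
where $C_0$ is an absolute constant and $C_1$ depends only on $M$, $\alpha$ and $\beta$.
\end{theorem}

In the statement of \cite[Theorem 4.1]{BBT}, the right-hand side of \eqref{est} appears as $C\|f\|_p$, with $C$ depending only on $p,M,K,\alpha,\beta$. Taken literally, that inequality is false (Example \ref{ex}). The proof in \cite{BBT} gives a bound which is also allowed to depend on $\|f\|_p$, and \eqref{est} makes this dependence explicit.

Two approaches to such results are known. The first, used in \cite{BD} and \cite{BBT}, refines the contour method of Newman \cite{Ne} and Korevaar \cite{Ko82}. In \cite{BBT} one estimates integrals over two semicircles, two horizontal segments and an arc of $\partial\Omega_M$. The semicircles produce Poisson integrals, which are controlled by the Carleson embedding theorem. The second approach goes back to Ingham, and was quantified by Chill and Seifert \cite{CS} for $p=\infty$. One convolves with a kernel whose Fourier transform has compact support, and integrates by parts many times on the imaginary axis. The difficulty is then that the derivatives also fall on the cut-off function. Stahn \cite{St} obtained $L^p$-rates in this way for $p>1$, using a cut-off supplied by the Denjoy--Carleman theorem, together with the Carleson embedding. Debruyne \cite{De} obtained very general pointwise estimates by constructing a sequence of cut-offs with controlled derivatives.

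Our proof is closest to the second approach, from which we take two ideas: averaging against a band-limited kernel, and using derivatives of the transform whose order grows with $t$. The difference is that we first multiply $g$ by $s^ne^{-s}$, where $n$ is the integer part of $t$. The Fourier transform of this product is exactly $(-1)^n\widehat g^{\,(n)}(1+iy)$, so Cauchy's inequality estimates it at once, and no cut-off is ever differentiated. Moreover, we keep the bandwidth constant on each interval $[n,n+1)$, and then Minkowski's inequality replaces the Carleson embedding. Both kernels that we use are classical. The weights $s^ne^{-s}$ are those of Borel summation and of the Post--Widder inversion formula \cite[Chapter VII]{Wi}, and the band-limited kernel is that of Jackson and de la Vall\'ee Poussin.

Section \ref{prelim} introduces the two kernels. In Section \ref{ineq} we prove a tauberian inequality which does not involve analytic continuation, and in Section \ref{rates} we deduce Theorem \ref{main} from it. Section \ref{opt} shows that the term $C_1K$ in \eqref{est} is needed.

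\section{Preliminaries}\label{prelim}

We write $\R_+=[0,\infty)$, $\widehat f(z)=\int_0^\infty e^{-zs}f(s)\,ds$ for $\Re z>0$, and $\|\cdot\|_p$ for the norm of $L^p(\R_+,X)$ or $L^p(\R_+)$. From complex analysis we need only Schwarz's lemma and Cauchy's inequality. Both carry over to $X$-valued functions by applying linear functionals.

For integers $n\ge0$, let
\[
W_n(s)=(e/n)^n s^ne^{-s}\quad(s\ge0),\qquad W_n(s)=0\quad(s<0),
\]
where zeroth powers are read as $1$. The maximum of $W_n$ is $W_n(n)=1$, and $W_n(s)\ge e^{n-s}$ for $s\ge n$. Thus
\begin{equation}\label{W1}
0\le W_n\le1\ \text{ on }\R,\qquad W_n\ge e^{-2}\ \text{ on }[n,n+2].
\end{equation}
For $n\ge1$ we have $\log n!\le\log n+\int_1^n\log x\,dx$, so $(e/n)^nn!\le e(n+1)$ for all $n\ge0$. Hence, if $g:\R_+\to X$ is continuous and grows at most linearly, differentiation under the integral sign gives
\begin{equation}\label{W2}
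\Big\|\int_0^\infty e^{-iys}W_n(s)g(s)\,ds\Big\|\le e(n+1)\frac{\|\widehat g^{\,(n)}(1+iy)\|}{n!},\qquad y\in\R.
\end{equation}

The second kernel is
\begin{equation}\label{phi}
\phi(u)=\Big(\frac{\sin(u/8)}{u/8}\Big)^4=\int_{-1/2}^{1/2}e^{-iuy}\,d\nu(y),\qquad u\in\R,
\end{equation}
where $\nu$ is the fourth convolution power of the uniform probability measure on $[-1/8,1/8]$. It is non-negative, and $\int_\R|u|(1+|u|)\phi(u)\,du<\infty$.

The following observation accounts for all of the $L^p$-theory in the proof.

\begin{lemma}\label{shift}
Let $R:\R_+\to[1,\infty)$ be constant on each interval $[n,n+1)$, let $1\le p\le\infty$, $h\in L^p(\R)$ and $v\in\R$. Then the function $t\mapsto h(t+v/R(t))$ has norm at most $2(1+|v|)\|h\|_{L^p(\R)}$ in $L^p(\R_+)$.
\end{lemma}

\begin{proof}
On $[n,n+1)$ the map $t\mapsto t+v/R(t)$ is a translation, with image contained in $[n-|v|,n+1+|v|)$. No point belongs to more than $2+2|v|$ of these intervals. So the norm is at most $(2+2|v|)^{1/p}\|h\|_{L^p(\R)}$.
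\end{proof}

\section{An $L^p$-tauberian inequality}\label{ineq}

We now estimate a function in terms of its derivative and the Taylor coefficients of its Laplace transform at points of the line $\Re z=1$.

\begin{proposition}\label{prop}
Let $1\le p\le\infty$, $f\in L^p(\R_+,X)$, $x\in X$, and $g(t)=x-\int_0^tf(s)\,ds$. Given any numbers $R_n\ge1$ $(n\ge0)$, let $R(t)=R_n$ for $t\in[n,n+1)$, and let
\[
\e_n=(n+1)R_n^2\sup_{|y|\le R_n/2}\frac{\|\widehat g^{\,(n)}(1+iy)\|}{n!}.
\]
Then, with an absolute constant $C_0$,
\[
\|Rg\|_p\le C_0\Big(\|f\|_p+\sum_{n\ge0}\e_n\Big).
\]
\end{proposition}

\begin{proof}
Put $f=0$ and $g=x$ on $(-\infty,0)$. By H\"older's inequality, $g$ grows at most linearly. Fix $n$ and $t\in[n,n+1)$, and let
\[
\kappa(u)=\phi(u)W_n(t+u/R_n),\qquad u\in\R.
\]
If $0\le u\le1$, then $t+u/R_n\in[n,n+2]$. So \eqref{W1} gives $0\le\kappa\le\phi$ and $\int_\R\kappa\ge c$, where $c:=e^{-2}\int_0^1\phi>0$. We write
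\begin{align*}
g(t)\int_\R\kappa(u)\,du
&=\int_\R\kappa(u)g(t+u/R_n)\,du+\int_\R\kappa(u)\big(g(t)-g(t+u/R_n)\big)\,du\\
&=:I_1+I_2.
\end{align*}
Substituting $s=t+u/R_n$, and using \eqref{phi} and Fubini's theorem, we find that
\[
I_1=R_n\int_{-1/2}^{1/2}e^{iR_nyt}\Big(\int_0^\infty e^{-iR_nys}W_n(s)g(s)\,ds\Big)\,d\nu(y).
\]
Hence $R_n\|I_1\|\le e\,\e_n$, by \eqref{W2}. In $I_2$ we use $\kappa\le\phi$ and
\[
g(t)-g(t+u/R_n)=\frac{u}{R_n}\int_0^1f(t+\theta u/R_n)\,d\theta.
\]
Altogether, for every $t\ge0$,
\[
cR(t)\|g(t)\|\le e\,\e_{\lfloor t\rfloor}+\int_\R\int_0^1|u|\phi(u)\,\|f(t+\theta u/R(t))\|\,d\theta\,du.
\]
Now take $L^p$-norms in $t$. By Minkowski's integral inequality and Lemma \ref{shift} with $v=\theta u$,
\[
c\|Rg\|_p\le e\sum_{n\ge0}\e_n+2\|f\|_p\int_\R|u|(1+|u|)\phi(u)\,du.\qedhere
\]
\end{proof}

\section{$L^p$-rates of decay}\label{rates}

It remains to estimate $\e_n$, and this is where analytic continuation enters.

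\begin{proof}[Proof of Theorem \rm\ref{main}]
Let $\gamma=\max(\alpha,\beta)$, so that $1/(2k)=\gamma+8$. We apply Proposition \ref{prop} with $x=\widehat f(0)$ and $R_n=\max(3,w(n+1))$. Since $w\le R$ on $\R_+$, the estimate \eqref{est} will follow if $\sum_n\e_n\le CK$ with $C$ depending only on $M$ and $\gamma$.

Fix $n$, and write $\delta=1/M(R_n)\le1/2$ and $q=Q(R_n)$. The half-strip
\[
S=\{z\in\C:\Re z>-\delta,\ |\Im z|<R_n\}
\]
is contained in $\Omega_M$, and $\|\widehat f\|\le Kq^\gamma$ on $S$ by \eqref{hyp}. Therefore $\widehat g(z)=(\widehat f(0)-\widehat f(z))/z$ continues analytically to $S$, and
\[
\|\widehat g(z)\|\le2Kq^\gamma/\delta,\qquad z\in S.
\]
Indeed, this is immediate for $|z|\ge\delta$, and it is Schwarz's lemma for $|z|<\delta$.

If $|y|\le R_n/2$, then $S$ contains the open disc with centre $1+iy$ and radius $1+\delta$, because $1+\delta\le3/2\le R_n/2$. By Cauchy's inequality,
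\[
\frac{\|\widehat g^{\,(n)}(1+iy)\|}{n!}\le\frac{2Kq^\gamma}{\delta(1+\delta)^n}.
\]
Since $R_n^2/\delta\le q^2$ and $e^{\delta/2}\le1+\delta\le2$, we obtain
\begin{equation}\label{eps}
\e_n\le4K(n+1)\,q^{\gamma+2}e^{-\delta(n+1)/2}.
\end{equation}

If $k(n+1)\ge M_{\log}(3)$, then $R_n=M_{\log}^{-1}(k(n+1))$, that is, $k(n+1)=M(R_n)\log q$. It follows that $e^{-\delta(n+1)/2}=q^{-\gamma-8}$ and $k(n+1)\le q^2$, so
\[
\e_n\le4K(n+1)q^{-6}\le4Kk^{-3}(n+1)^{-2}.
\]
For the other values of $n$ we have $n+1<M_{\log}(3)/k$ and $R_n=3$, and \eqref{eps} gives $\e_n\le4K(n+1)Q(3)^{\gamma+2}$. Summing over $n$ proves \eqref{est}.

Finally, $g$ is continuous. If $p=\infty$, then $g(t)\to0$ because $w(t)\to\infty$. If $p<\infty$, then $g\in L^p(\R_+,X)$ because $w\ge1$. Averaging the identity $g(t)=g(s)+\int_t^sf$ over $s\in[t,t+1]$ gives
\[
\|g(t)\|\le\int_t^{t+1}\big(\|g(s)\|+\|f(s)\|\big)\,ds\to0,\qquad t\to\infty.\qedhere
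\]
\end{proof}

\begin{remark}
We have not tried to optimise $k$. The statement of \cite[Theorem 4.1]{BBT} asserts only that some $k>0$ depending on $\alpha$, $\beta$ and $p$ exists, although the argument given there allows larger values than ours.
\end{remark}

\begin{remark}
The polynomial form of \eqref{hyp} plays no role. Suppose instead that $\|\widehat f(z)\|\le KN(|\Im z|)$ in $\Omega_M$, where $N:\R_+\to[1,\infty)$ is any continuous increasing function. Redefine $Q(s)=(1+s)(1+M(s))N(s)$, and form $M_{\log}$ and $\wml$ from this $Q$. The proof above then applies unchanged with $\gamma=1$. It gives \eqref{est} for $1\le p\le\infty$, with $k=1/18$ and with $C_1$ depending only on $M$ and $N$. Rates of this kind are due to Stahn \cite[Theorem 1.1]{St}, who also treats higher derivatives and imposes the bound only to the left of $i\R$, but who assumes $p>1$ and restricts the growth of $N$. For pointwise estimates that restriction was removed by Debruyne \cite{De}.
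\end{remark}

\section{Optimality of the form of the norm estimate}\label{opt}

The rate $\wml$ is shown in \cite[Section 5]{BBT} to be sharp for polynomial and logarithmic $M$, up to the value of $k$. Here we show only that the right-hand side of \eqref{est} cannot be replaced by $C\|f\|_p$ with $C$ independent of $f$, whatever the value of $k$.

\begin{example}\label{ex}
Fix $p$, $M$, $\alpha$, $\beta$ and $K>0$, and let $X=\C$. For $T>0$, let $f=a\chi_{[0,T]}$ with $a=KT^{-1}e^{-T/2}$. Then $\widehat f$ is entire, and $|\widehat f(z)|\le aTe^{T/2}=K$ for $\Re z>-1/2$. This half-plane contains $\Omega_M$, so \eqref{hyp} holds. On the other hand, $g(t)=a\max(T-t,0)$, and hence
\[
\|wg\|_p\ge\|g\|_p\ge\frac T2\,\|f\|_p.
\]
Since $T$ is arbitrary, no constant $C$ depending only on $p,M,K,\alpha,\beta$ satisfies $\|wg\|_p\le C\|f\|_p$ for all $f$ as in Theorem \ref{main}.
\end{example}

The homogeneous estimate $\|wg\|_p\le(C_0+C_1K)\|f\|_p$ does follow from \eqref{est} if $\|f\|_p\ge1$, or if \eqref{hyp} holds with $K\|f\|_p$ in place of $K$. The application of the norm estimate in \cite[Theorem 6.3]{BBT} is to functions of norm $1$, so it is unaffected.

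\begin{thebibliography}{99}

\bibitem{BBT} C.J.K. Batty, A. Borichev and Yu. Tomilov, \emph{$L^p$-tauberian theorems and $L^p$-rates for energy decay}, J. Funct. Anal. \textbf{270} (2016), 1153--1201. Statements and numbering are quoted from arXiv:1403.6084.

\bibitem{BD} C.J.K. Batty and T. Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. \textbf{8} (2008), 765--780.

\bibitem{CS} R. Chill and D. Seifert, \emph{Quantified versions of Ingham's theorem}, Bull. Lond. Math. Soc. \textbf{48} (2016), 519--532.

\bibitem{De} G. Debruyne, \emph{A general quantified Ingham-Karamata Tauberian theorem}, arXiv:2411.03809.

\bibitem{In} A.E. Ingham, \emph{On Wiener's method in Tauberian theorems}, Proc. London Math. Soc. (2) \textbf{38} (1935), 458--480.

\bibitem{Ka} J. Karamata, \emph{Weiterf\"uhrung der N. Wienerschen Methode}, Math. Z. \textbf{38} (1934), 701--708.

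\bibitem{Ko82} J. Korevaar, \emph{On Newman's quick way to the prime number theorem}, Math. Intelligencer \textbf{4} (1982), 108--115.

\bibitem{Ko} J. Korevaar, \emph{Tauberian Theory. A Century of Developments}, Springer, Berlin, 2004.

\bibitem{Ne} D.J. Newman, \emph{Simple analytic proof of the prime number theorem}, Amer. Math. Monthly \textbf{87} (1980), 693--696.

\bibitem{St} R. Stahn, \emph{A quantified Tauberian theorem and local decay of $C_0$-semigroups}, arXiv:1705.03641.

\bibitem{Wi} D.V. Widder, \emph{The Laplace Transform}, Princeton University Press, Princeton, 1941.

\end{thebibliography}

\end{document}
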